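\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Dm}{\Delta_{\min}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}

\title{A Second-Order Optimal Non-asymptotic Bound for\\
Best-Arm Identification in Gaussian Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a strategy, \textsc{Guess-and-Certify}, that identifies the best of $K$
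unit-variance Gaussian arms with means $\mu\in[0,1]^K$ at risk $\delta$, using on
average at most
\[
T(\mu)\Bigl(\log\tfrac1\delta+\tfrac12\log\bigl(1+\log\tfrac1\delta\bigr)\Bigr)+C\,D(\mu)
\]
draws. Here $T(\mu)$ is the characteristic time, $D(\mu)$ is the gap-entropy
complexity at constant risk, and $C$ is an absolute constant. The bound holds for
every $K$, every $\delta$ and every bandit with a unique best arm. We also prove
that the coefficient $1/2$ is optimal around every bandit, and that the ingredients
of $D$ remain necessary however small the risk is. The analysis rests on a
contraction property of the sample complexity optimization problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

When treatments, designs or parameter settings are compared through costly and
noisy trials, one wants to know how many trials are needed before the best option
can be named. We study this question in its basic model. There are $K\ge2$ arms,
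and each draw of arm $b$ returns an independent $\mathcal N(\mu_b,1)$ variable. The
unknown bandit $\mu$ lies in the set $\cG^*$ of vectors of $[0,1]^K$ with a unique
largest coordinate, whose index is $a^*=a^*(\mu)$. A strategy selects arms
sequentially, possibly at random, stops after $\tau$ draws and names an arm
$\hat a$. It is \emph{$\delta$-correct} if
$\P_\mu(\tau<\infty,\hat a\ne a^*)\le\delta$ for all $\mu\in\cG^*$. We write
$L_\delta=\log(1/\delta)$, $\Delta_b=\mu_{a^*}-\mu_b$ and
$\Dm=\min_{b\ne a^*}\Delta_b$. The letters $c,C$ denote positive absolute
constants that may change from line to line.

\citet{GK16} showed that the optimal value of $\E_\mu[\tau]$ is equivalent to
$T(\mu)L_\delta$ as $\delta\to0$, and that their \textsc{Track-and-Stop} strategy
attains it. The \emph{characteristic time} is given by
\begin{equation}\label{eq:T}
T(\mu)^{-1}=\max_{w}\ \min_{b\ne a^*}\
\frac{w_{a^*}w_b}{w_{a^*}+w_b}\,\frac{\Delta_b^2}{2},
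\end{equation}
where $w$ ranges over probability vectors on $[K]=\{1,\dots,K\}$.

Several works keep this leading constant at finite risk. Our starting point is
Theorem~5 of \citet{BGK21}. For their \textsc{Exploration-Biased Sampling}, it
bounds $\E_\mu[\tau\ind_\cE]$ by $(1+\eta)T(\mu)L_\delta$ plus a vanishing term,
where $\cE$ has probability at least $1-\gamma$. Its proof requires $L_\delta$ to
be at least of order $K^2/(\eta^3\Dm)$, so the guaranteed excess over
$T(\mu)L_\delta$ is at best of order $L_\delta^{2/3}$. Bounds on the full
expectation were obtained by \citet{DKM19}, with an excess of order
$L_\delta^{1/2}$ up to logarithms, and by \citet{PBC25} for
\textsc{Track-and-Stop}, with an excess of order $L_\delta^{3/4}$ up to logarithms
and an additive term $10K^4$ (see also \citealp{WTP21,JD23,JYTXX23}).

A second line of work gives up the leading constant and seeks the right dependence
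on the gaps. For $b\ne a^*$ and $j\ge0$, let
\[
h_b=\Delta_b^{-2},\qquad H=\sum_{b\ne a^*}h_b,\qquad
G_j=\{b:2^{-j-1}<\Delta_b\le2^{-j}\},\qquad H_j=\sum_{b\in G_j}h_b .
\]
One has $2H\le T(\mu)\le8H$ (Lemma~\ref{lem:dual}). Define
\[
\Ent(\mu)=\sum_{j:H_j>0}\frac{H_j}{H}\log\frac{H}{H_j},\qquad
D(\mu)=H\bigl(1+\Ent(\mu)\bigr)+\Dm^{-2}\log\log\frac{e^e}{\Dm}.
\]
The gap-entropy conjecture of \citet{CL16}, approached by \citet{CLQ17}, was
recently proved by \citet{AKL26} and by \citet{YZZ26}: one strategy achieves
$\E_\mu[\tau]\le C(HL_\delta+D(\mu))$, and the term $H\Ent(\mu)$ is necessary.

These results leave two questions open. First, can the exact constant $T(\mu)$ and
the remainder $D(\mu)$ be obtained together? Second, what is the true size of the
excess over $T(\mu)L_\delta$?

\paragraph*{Contributions}
We answer both. Set
\[
\beta(L)=L+\tfrac12\log(1+L).
\]
We construct a $\delta$-correct strategy with
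$\E_\mu[\tau]\le T(\mu)\beta(L_\delta)+CD(\mu)$ for all $K$, $\mu$ and $\delta$
(Theorem~\ref{thm:main}). Conversely, near any bandit, no strategy can improve on
$T\cdot(\beta(L_\delta)-x)$ for more than a fraction $Ce^{-x}$ of the parameters
(Theorem~\ref{thm:lower}). The second-order term of the sample complexity is thus
$\frac12T(\mu)\log\log(1/\delta)$, whatever the number of arms.

The coefficient $1/2$ is classical for one-sided tests of a single parameter
\citep{PS75,Pol78}, and two arms essentially reduce to that case through their
difference \citep[see][]{RS74}. With more arms the allocation must also be learned,
from the same observations that serve in the tests, and the point is that this does
not increase the coefficient. Second-order efficient sequential designs for finite
parameter sets go back to \citet{Kee84}. Stopping thresholds equal to
$L_\delta+O(\log L_\delta)$ at the relevant times are due to \citet{KK21}.

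We borrow three ideas. The separation between finding and verifying a candidate is
used by \citet{Kar16}. Error allowances proportional to the cost of an elimination
stage come from \citet{CLQ17}. The form of Theorem~\ref{thm:lower}, a converse for
most parameters, follows \citet{Ris84}. The gap-entropy theorem is used as a black
box.

Section~\ref{sec:strategy} describes the strategy and its guarantees.
Section~\ref{sec:opt} gathers the properties of problem~\eqref{eq:T} that we need,
Section~\ref{sec:lower} states the lower bounds, and Section~\ref{sec:conclusion}
concludes. All proofs are in the appendix.

\section{The \textsc{Guess-and-Certify} strategy}\label{sec:strategy}

The strategy alternates two procedures. The first proposes a best arm and describes
the scales of the gaps. It costs $O(D(\mu))$ and succeeds with constant
probability. The second checks the proposal at high confidence, and its expected
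cost is large only to the extent that it accepts.

\subsection{Guessing}

We rely on the following result.

\begin{theorem}[{\citealp[Theorems 1.1 and 1.2]{AKL26}}]\label{thm:AKL}
Let $0<\delta<0.1$, and consider the $\delta$-correct strategies that stop almost
surely on every bandit of $\cG^*$.
\begin{enumerate}[label=(\alph*),nosep]
\item For each of them and each $\mu\in\cG^*$, the expected number of draws,
averaged over all permutations of the arms of $\mu$, is at least
$cH(L_\delta+\Ent(\mu))$.
\item One of them satisfies $\E_\mu[\tau]\le C(HL_\delta+D(\mu))$ for all
$\mu\in\cG^*$.
\end{enumerate}
\end{theorem}

Let $\cA$ be the strategy of (b) with risk $0.01$, run after a uniformly random
relabeling of the arms.

A \emph{penalty} is a function $\kappa:(0,\infty)\to[0,\infty)$ such that
\[
|\kappa(x)-\kappa(y)|\le|\log(x/y)|\qquad\text{and}\qquad
\int_0^\infty e^{-\kappa(x)}\frac{dx}{x}\le2 .
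\]
It plays the role of a negative log-prior on the $h_b$, and its cost on $\mu$ is
\[
V=\sum_{b\ne a^*}h_b\bigl(1+\kappa(h_b)\bigr).
\]
A \emph{guess} is a triple $(a,B,\kappa)$ made of an arm, a budget $B\ge1$ and a
penalty with $\kappa(B)\le1$. The next procedure reads the budget off the running
time of $\cA$. Its constant $C_2$ is fixed in Proposition~\ref{prop:guess}.

\paragraph*{Algorithm 1: \textsc{Guess}}
\begin{enumerate}[nosep]
\item Run $\cA$. Let $a$ be its answer, $\sigma_0$ its number of draws, and
$B=\lceil C_2(1+\sigma_0)\rceil$.
\item Let $y$ be the mean of $B$ new draws of arm $a$, and $A_0=[K]\setminus\{a\}$.
\item For $k=0,1,\dots$, as long as $A_k\neq\emptyset$, set
\[
p_k=4^k|A_k|/B,\qquad s_k=\bigl\lceil8\cdot4^k\log(100+100/p_k)\bigr\rceil .
\]
If $\sum_{i\le k}|A_i|s_i>B$, leave the loop. Otherwise \emph{execute} stage $k$:
draw each arm of $A_k$ afresh $s_k$ times, and let $A_{k+1}$ consist of those whose
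empirical mean is at least $y-2\cdot2^{-k}$.
\item Return $(a,B,\kappa)$, where
$e^{-\kappa(x)}=\frac12e^{-|\log(x/B)|}
+\frac12\sum_{k\text{ executed}}p_k\,e^{-|\log(x/4^k)|}$.
\end{enumerate}

\begin{proposition}\label{prop:guess}
For every absolute constant $C_1\ge1$, there is an absolute constant $C_2$ such that
the following holds for all $\mu\in\cG^*$. Algorithm~1 returns a guess after at most
$3B$ draws, $\E_\mu[B]\le CD(\mu)$, and $\P_\mu(a=a^*,\ B\ge C_1V)\ge1/5$.
\end{proposition}

\subsection{Certifying}

For a vector $z=(z_b)$ with positive entries, let $r(z)$ be the unique solution
$r>\max_bz_b$ of
\begin{equation}\label{eq:r}
\sum_b\Bigl(\frac{z_b}{r-z_b}\Bigr)^2=1 .
\end{equation}
The optimal allocation of $T(\mu)L$ draws gives $2L\,r(h)$ of them to the best arm
(Section~\ref{sec:opt}). We estimate this single number in a pilot phase, and then
sample each other arm until its own test concludes. All pilot observations are
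reused in the tests.

To avoid rounding and overshoots we work in continuous time. By interpolating the
partial sums of new draws with independent Brownian bridges, a strategy can simulate
paths $X_d(s)=\mu_ds+W_d(s)$, $d\in[K]$, where the $W_d$ are independent standard
Brownian motions. \emph{Reading} $X_d$ up to time $s$ takes $\lceil s\rceil$ draws.

Given a guess $(a,B,\kappa)$ and a large integer $L$, put
\[
\hat\Delta_b(m)=\frac{X_a(m)-X_b(m)}m,\qquad
\psi_\ell(m)=\ell+32\kappa(m),\qquad
g(t)=\beta(L)+2\kappa(t/L),
\]
\[
M_b(\ell)=\inf\Bigl\{m>0:\hat\Delta_b(m)\ge\sqrt{\psi_\ell(m)/m}\Bigr\},\qquad
M_b=M_b(L),\qquad \mathbb G=\{Be^{j/\sqrt L}:j=0,1,\dots\}.
\]

\paragraph*{Algorithm 2: \textsc{Certify}$(a,B,\kappa,L)$}
\begin{enumerate}[nosep]
\item \emph{Pilot.} For each level $\ell=4,5,\dots,L$ and each $b\ne a$ in turn,
read $X_b$ up to $M_b(\ell)$, and $X_a$ as far as this requires. Reject as soon as
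the sum of the reading times of the arms $b\ne a$ would exceed $B\ell^2$.
\item \emph{Allocation.} Let $\tilde h_b=M_b/\psi_L(M_b)$. Read $X_a$ up to the
smallest $N\in\mathbb G$ with $N\ge B+2L\,r(\tilde h)$.
\item \emph{Tests.} For each $b\ne a$ in turn, read $X_b$ up to the first
$m\ge M_b$ such that
\begin{equation}\label{eq:test}
\frac{X_a(N)}N-\frac{X_b(m)}m\ge\sqrt{\frac{2g(t)}t},\qquad
\text{where } t=\frac{Nm}{N+m}.
\end{equation}
Reject as soon as $m$ would exceed $3N$, or the sum of all reading times would
exceed $BL^5$. Accept if all the tests are passed.
\end{enumerate}

\begin{proposition}\label{prop:certify}
There are absolute constants $C_0,C_1\ge1$ and $L_0\in\mathbb N$ such that, for every
guess, every integer $L\ge L_0$ and every $\mu\in\cG^*$:
\begin{enumerate}[label=(\roman*),nosep]
\item if $a\ne a^*$, then $\P_\mu(\mathrm{accept})\le C_0e^{-L}$;
\item the expected number of draws is at most
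$T(\mu)\beta(L)\,\P_\mu(\mathrm{accept})+C(B+H)$;
\item if $a=a^*$ and $B\ge C_1V$, then $\P_\mu(\mathrm{accept})\ge1/2$.
\end{enumerate}
\end{proposition}

Because of the factor $\P_\mu(\mathrm{accept})$ in (ii), the main term is paid only
once when the procedure is repeated.

\subsection{The Strategy}

For $i=1,2,\dots$, \textsc{Guess-and-Certify} calls \textsc{Guess} and submits the
result to \textsc{Certify} with parameter
\[
L_i=L_0+\lceil L_\delta+\log C_0\rceil+i .
\]
Every call uses new draws. The strategy stops at the first acceptance and names the
accepted arm.

\subsection{Theoretical Results}

\begin{theorem}[Non-asymptotic bound]\label{thm:main}
There is an absolute constant $C$ such that, for all $K\ge2$ and $\delta\in(0,1)$,
\textsc{Guess-and-Certify} is $\delta$-correct and satisfies, for every
$\mu\in\cG^*$,
\[
\E_\mu[\tau]\le
T(\mu)\Bigl(\log\frac1\delta+\frac12\log\Bigl(1+\log\frac1\delta\Bigr)\Bigr)
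+C\,D(\mu).
\]
\end{theorem}

\begin{corollary}[Concentration]\label{cor:conc}
Under the same conditions,
$\E_\mu\bigl|\tau-T(\mu)L_\delta\bigr|\le4T(\mu)\sqrt{L_\delta}+CD(\mu)$.
\end{corollary}

Three comments are in order.
\begin{itemize}[nosep]
\item At most $1+\log_2(1/\Dm)$ groups $G_j$ are nonempty, so
$D(\mu)\le CT(\mu)\log\log(e^e/\Dm)$. Hence
$\E_\mu[\tau]\le(1+o(1))T(\mu)L_\delta$ as soon as
$L_\delta\gg\log\log(e^e/\Dm)$, uniformly in $K$.
\item For $\eta,\gamma\in(0,1]$, Corollary~\ref{cor:conc} gives
$\tau\le(1+\eta)T(\mu)L_\delta$ with probability at least $1-\gamma$ once
\[
L_\delta\ge C\bigl((\eta\gamma)^{-2}+(\eta\gamma)^{-1}\log\log(e^e/\Dm)\bigr).
\]
With this event in the role of $\cE$, our strategy satisfies both inequalities of
\citet[Theorem~5]{BGK21} without their exponential terms. The condition on $\delta$
no longer involves $K$, although it is polynomial rather than logarithmic in
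$1/\gamma$.
\item Compared with Theorem~\ref{thm:AKL}(b), the remainder has the same order, and
$CHL_\delta$ is replaced by the exact first- and second-order terms.
\end{itemize}

\section{About the optimization problem and its dual}\label{sec:opt}

\subsection{Dual Weights}

Fix $\mu\in\cG^*$, and write $a=a^*$, $T=T(\mu)$, $r=r(h)$ and $u_b=h_b/r$. From now
on, sums over $b$ exclude $a$. By \citet[Proposition~8]{BGK21}, the optimal weight of
arm $a$ in \eqref{eq:T} is $2r/T$, and
\begin{equation}\label{eq:Tr}
T=2r+2\sum_b\frac{h_b}{1-u_b}.
\end{equation}
Define
\[
\alpha_b=u_b\Delta_b,\qquad\alpha'_b=(1-u_b)\Delta_b,\qquad
x_b=\mu_a-\alpha_b=\mu_b+\alpha'_b,\qquad q_b=\frac2{T\alpha_b'^2}.
\]
Let $\lambda^b$ be obtained from $\mu$ by moving arms $a$ and $b$ to $x_b$. Suppose a
run observes each arm $d$ for a time $N_d$, with centered sum $W_d(N_d)$. The
log-likelihood ratio of $\mu$ against $\lambda^b$ is then
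\[
\Lambda_b=\tfrac12\alpha_b^2N_a+\alpha_bW_a(N_a)
+\tfrac12\alpha_b'^2N_b-\alpha'_bW_b(N_b).
\]

\begin{lemma}\label{lem:dual}
One has $u_b\le1/2$, $\sum_bu_b^2\le1$, $\sum_bq_b=1$, $T\sum_bq_b\alpha_b^2=2$ and
$2h_b\le Tq_b\le8h_b$. In particular $2H\le T\le8H$. Each $x_b$ lies between the two
largest means. Moreover
\begin{equation}\label{eq:identity}
T\sum_bq_b\Lambda_b=\sum_{d\in[K]}N_d+\cM,\qquad
\cM=T\sum_bq_b\bigl(\alpha_bW_a(N_a)-\alpha'_bW_b(N_b)\bigr).
\end{equation}
\end{lemma}

If the length of the run is integrable, Wald's identity gives $\E_\mu[\cM]=0$, so
\begin{equation}\label{eq:wald}
\E_\mu\Bigl[\sum_dN_d\Bigr]=T\sum_bq_b\,\E_\mu[\Lambda_b].
\end{equation}
This equality is the basis of both our upper and our lower bounds.

\subsection{Regularity of $r$}

Let $|\cdot|_2$ be the Euclidean norm. The first estimate does not depend on the
dimension.

\begin{lemma}\label{lem:norm}
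For vectors $z,z'$ with positive entries,
\[
\max\bigl(2\max_bz_b,\,|z|_2\bigr)\le r(z)\le2|z|_2,\qquad
|r(z)-r(z')|\le2|z-z'|_2 .
\]
\end{lemma}

Fix an arm $a$. For $\nu\in\R^K$, let $\rho(\nu)=1/r(h(\nu))$ if $a$ is the unique
best arm of $\nu$, and $\rho(\nu)=0$ otherwise.

\begin{lemma}[Contraction]\label{lem:contraction}
Let $b\ne a$, and let $\nu^s$ be obtained from $\nu$ by adding $s$ to coordinates $a$
and $b$. Then $s\mapsto\rho(\nu^s)$ is Lipschitz on $\R$ with constant
$\frac56(\nu_a-\nu_b)_+$. Wherever $a$ is the unique best arm of $\nu^s$, one has
$\frac{d}{ds}x_b(\nu^s)\ge\frac16$.
\end{lemma}

What matters is that $5/6<1$. In the upper bound, it implies that a data-dependent
$N$ inflates the error probability by a constant factor only. In the lower bound, it
allows us to use $x_b$ as a coordinate.

\section{Lower bounds}\label{sec:lower}

For $\mu\in\cG^*$ with best arm $a$, consider the box
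\[
\cQ(\mu)=\bigl\{\nu:\ \mu_a-\Dm/4\le\nu_a\le\mu_a,\quad
\mu_b\le\nu_b\le\mu_b+\Delta_b/4\ \text{ for } b\ne a\bigr\}.
\]
It is contained in $\cG^*$, and $\Delta_b(\nu)\in[\Delta_b/2,\Delta_b]$ on it.

\begin{theorem}[Optimality of the second-order term]\label{thm:lower}
For all $K\ge2$, $\delta\in(0,1)$, $\mu\in\cG^*$ and $x\ge0$, every $\delta$-correct
strategy satisfies
\[
\vol\bigl\{\nu\in\cQ(\mu):\E_\nu[\tau]\le T(\nu)\bigl(\beta(L_\delta)-x\bigr)\bigr\}
\le Ce^{-x}\vol\cQ(\mu).
\]
Consequently, for any family of $\delta$-correct strategies and Lebesgue-almost every
$\nu\in\cG^*$,
\[
\limsup_{\delta\to0}\ \bigl(\E_\nu[\tau_\delta]-T(\nu)\beta(L_\delta)\bigr)>-\infty .
\]
\end{theorem}

At constant risk, the two ingredients of $D$ are necessary by
Theorem~\ref{thm:AKL}(a) and by \citet{Far64}. The next result shows that, at every
small risk, they must be paid in addition to the first two terms.

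\begin{theorem}[Necessity of the remainder]\label{thm:remainder}
There is an absolute constant $\delta_0>0$ such that the following holds for every
$\delta\le\delta_0$ and every $\delta$-correct strategy.
\begin{enumerate}[label=(\alph*),nosep]
\item For every $\mu\in\cG^*$, there is $\nu\in\cG^*$ with
$cT(\mu)\le T(\nu)\le CT(\mu)$, $D(\nu)\le CD(\mu)$ and
\[
\E_\nu[\tau]\ge T(\nu)\bigl(\beta(L_\delta)+c\Ent(\mu)-C\bigr).
\]
\item If $K=2$ and $0<\varepsilon\le1/4$, there is $\nu\in\cG^*$ with gap in
$[\varepsilon^2,\varepsilon]$ and
\[
\E_\nu[\tau]\ge T(\nu)\bigl(\beta(L_\delta)+\tfrac12\log\log(1/\varepsilon)-C\bigr).
\]
\end{enumerate}
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

A single strategy attains the characteristic time, the optimal second-order term and
the gap-entropy remainder, at every risk and for every number of arms. The
second-order lower bound concerns most bandits of each box rather than each one, and
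we prove the necessity of the iterated logarithm of the gap only for two arms.

The strategy was designed to establish the bound. Its absolute constants are large,
its sampling rule depends on $\delta$, and we make no claim about its practical
performance. Unlike those of \citet{BGK21}, our proofs use the Gaussian likelihood
and do not cover sub-Gaussian arms. It would be useful to know whether a simple
tracking rule satisfies the same bound, and which exponential families admit an
analogue of Lemma~\ref{lem:contraction}.

\appendix
\section*{Appendix outline}
\begin{enumerate}[label=\Alph*.,nosep]
\item The optimization problem (Lemmas~\ref{lem:dual}--\ref{lem:contraction})
\item Analysis of \textsc{Guess} (Proposition~\ref{prop:guess})
\item Analysis of \textsc{Certify} (Proposition~\ref{prop:certify})
\item The main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:conc})
\item The lower bounds (Theorems~\ref{thm:lower} and~\ref{thm:remainder})
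\end{enumerate}

\section{Proofs of the results of Section~\ref{sec:opt}}

Let $\Phi(u)=u^2/(1-u)^2$ on $[0,1)$ and $\Phi=+\infty$ on $[1,\infty)$. This function
is convex and nondecreasing, $\Phi(1/2)=1$, and $u^2\le\Phi(u)\le4u^2$ on $[0,1/2]$.
Equation~\eqref{eq:r} reads $\sum_b\Phi(z_b/r)=1$.

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
From $\sum_b\Phi(u_b)=1$ we get $u_b\le1/2$ and $\sum_bu_b^2\le1$. Hence
$Tq_b=2h_b/(1-u_b)^2\in[2h_b,8h_b]$. Since
$r=r\sum_b\Phi(u_b)=\sum_bh_bu_b/(1-u_b)^2$, Equation~\eqref{eq:Tr} gives
$T=2\sum_bh_b/(1-u_b)^2$, that is $\sum_bq_b=1$. Next,
$T\sum_bq_b\alpha_b^2=2\sum_b\Phi(u_b)=2$ and $Tq_b\alpha_b'^2=2$, which yields
\eqref{eq:identity}. Finally $r\ge2/\Dm^2$, so $\alpha_b=1/(r\Delta_b)\le\Dm/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
The lower bounds follow as above from $z_b/r\le1/2$ and $\Phi(u)\ge u^2$. The gauge
of the symmetric convex body $\{z:\sum_b\Phi(|z_b|)\le1\}$ is a norm that extends $r$.
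This body contains the Euclidean ball of radius $1/2$, so the norm is at most
$2|\cdot|_2$. The triangle inequality gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
If $\nu_a\le\nu_b$ or $K=2$, then $\rho(\nu^s)$ is constant. Otherwise, $a$ is the
unique best arm for $s$ in an open half-line. Outside it $\rho=0$, and $\rho$ is
continuous at its endpoint because $\rho\le\Dm^2/2$.

On the half-line, $\Delta_b$ is constant, the other gaps have derivative $1$, and
$u_d=\rho/\Delta_d^2$. Differentiating $\sum_{d\ne a}\Phi(u_d)=1$ gives
\[
\frac{\rho'}\rho\sum_{d\ne a}u_d\Phi'(u_d)
=\sum_{d\ne a,b}u_d\Phi'(u_d)\frac2{\Delta_d},
\qquad\text{so}\qquad
0\le\rho'\le\max_{d\ne a,b}\frac{2\rho}{\Delta_d}
=2\Delta_b\max_{d\ne a,b}\sqrt{u_bu_d}.
\]
Put $y_d=u_d/(1-u_d)$. For $d\ne a,b$ we have $y_b^2+y_d^2\le1$, hence
$y_by_d\le1/2$ and
\[
\frac1{u_bu_d}=\Bigl(1+\frac1{y_b}\Bigr)\Bigl(1+\frac1{y_d}\Bigr)
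\ge\Bigl(1+\frac1{\sqrt{y_by_d}}\Bigr)^2\ge(1+\sqrt2)^2 .
\]
Thus $\rho'\le2(\sqrt2-1)\Delta_b\le\frac56\Delta_b$. The last claim follows from
$x_b(\nu^s)=\nu_a+s-\rho(\nu^s)/\Delta_b$.
\end{proof}

\section{Proof of Proposition~\ref{prop:guess}}

Take $C_2\ge1$. Each of the first three steps of Algorithm~1 uses at most $B$ draws,
and $\E[B]\le CD(\mu)$ by Theorem~\ref{thm:AKL}(b). Since $|A_k|s_k\ge Bp_k$, the
$p_k$ of the executed stages sum to at most $1$. It follows that $\kappa$ is a
penalty, and $\kappa(B)\le\log2$. It remains to bound the probability of success. In
the rest of this appendix, $c$ and $C$ do not depend on $C_2$.

\subsection*{Step 1: the budget is large enough}

Let $s$ be the least integer with $\P_\mu(\sigma_0\le s)\ge1/2$. We claim that
$s+1\ge cH(1+\Ent(\mu))$.

Consider the following strategy. In round $n=1,2,\dots$, it runs a new copy of $\cA$
for at most $s$ draws, and advances one further, fixed copy of $\cA$ by one draw. If
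the fixed copy stops, its answer is returned. If some arm has been named by at least
$n/4$ of the first $n$ truncated copies, such an arm is returned.

This strategy stops almost surely on every bandit of $\cG^*$. The frequency of wrong
answers among the first $n$ truncated copies is a reversed martingale with mean at
most $0.01$. By the maximal inequality, it ever reaches $1/4$ with probability at most
$0.04$. The strategy is therefore $0.05$-correct.

On any permutation of $\mu$, each truncated copy names the best arm with probability
at least $0.49$. By Hoeffding's inequality the expected number of rounds is at most
$C$, so the expected number of draws is at most $C(s+1)$. Theorem~\ref{thm:AKL}(a)
proves the claim.

Since $\P_\mu(\sigma_0\ge s)\ge1/2$, with probability at least $0.49$ we have
\begin{equation}\label{eq:Bgood}
a=a^*\qquad\text{and}\qquad B\ge cC_2H(1+\Ent(\mu)).
\end{equation}
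Condition on such a pair $(a,B)$, and let
\[
\Xi=\sum_{j:H_j>0}H_j\log\frac{200B}{H_j}=H\Bigl(\Ent(\mu)+\log\frac{200B}H\Bigr).
\]
By \eqref{eq:Bgood}, taking $C_2$ large makes $B\ge H$ and makes $\Xi/B$ smaller than
any prescribed constant. As $H\ge\Dm^{-2}$, it also ensures that
$|y-\mu_a|\le\Dm/2$ with probability at least $0.99$. Condition on such a $y$ too, so
that $y-\mu_b\in[\Delta_b/2,3\Delta_b/2]$ for all $b\ne a$.

\subsection*{Step 2: the loop is rarely interrupted}

Consider the loop run without its budget test. If $b\in G_j$ and $k\ge j+4$, then
$y-\mu_b\ge4\cdot2^{-k}$, so $b$ survives stage $k$ with conditional probability at
most $1/100$. Hence, with $p_k=0$ when $A_k$ is empty,
\[
\E[p_k]\le\frac1B\sum_j|G_j|\,4^k\,100^{-(k-j-4)_+}
\le C\sum_j4^{-|k-j|}\frac{H_j}B .
\]
The function $\varphi(x)=x\log(100+100/x)$, with $\varphi(0)=0$, is increasing,
concave and subadditive. It satisfies
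$\varphi(vx)\le v(1+\log_+(1/v))\varphi(x)$ for $v>0$. Since
$|A_k|s_k\le9B\varphi(p_k)$, Jensen's inequality gives
\[
\E\Bigl[\sum_k|A_k|s_k\Bigr]\le9B\sum_{j,k}\varphi\bigl(C4^{-|k-j|}H_j/B\bigr)
\le CB\sum_j\varphi(H_j/B)\le C\,\Xi .
\]
For $C_2$ large, the budget test thus interrupts the loop with probability at most
$0.01$.

\subsection*{Step 3: few arms are removed too early}

Call $b\in G_j$ \emph{lost} if it is removed at an executed stage $k\le j$. At such a
stage $y-\mu_b\le\frac32\,2^{-k}$. Given the past, $b$ is therefore removed with
probability at most $\exp(-s_k4^{-k}/8)\le p_k/100$, independently of the other arms.

Order the suboptimal arms by increasing gap, and let $Z_i$ be the number of lost arms
among the first $i$. Stage $k$ multiplies $100^{Z_i}$ by a factor of conditional mean
at most $e^{ip_k}$. The $p_k$ are predictable and sum to at most $1$, so
$\E[100^{Z_i}]\le e^i$. Consequently
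\[
\P(\exists i\ge1:Z_i\ge i/2)\le\sum_{i\ge1}(e/10)^i<0.38 .
\]

Suppose that $Z_i<i/2$ for all $i$ and that the loop is not interrupted. For each
nonempty $G_j$, taking $i=\sum_{j'\ge j}|G_{j'}|$ shows that stage $j$ is executed
with $|A_j|\ge|G_j|/2$. Thus $p_j\ge H_j/(8B)$, and every $b\in G_j$ has
$e^{-\kappa(h_b)}\ge p_j/8\ge H_j/(64B)$. Since $64e\le200$, we get
$V\le\Xi\le B/C_1$ for $C_2$ large. All this happens with probability at least
$0.49\cdot0.99\cdot0.61>1/5$. \qed

\section{Proof of Proposition~\ref{prop:certify}}

Fix a guess and an integer $L\ge L_0$, and write $\beta=\beta(L)$. The absolute
constant $L_0$ is taken as large as the argument requires. Let $N_d$ be the time up to
which $X_d$ is read, and $\sigma=\sum_dN_d\le BL^5$. The procedure consists of finitely
many readings that end at bounded stopping times, so Wald's identity and the
likelihood ratio identity apply to it. The pilot is passed on the event
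\[
\cE=\{S(\ell)\le B\ell^2\text{ for }\ell=4,\dots,L\},\qquad S(\ell)=\sum_bM_b(\ell).
\]

We first check that
\begin{equation}\label{eq:range}
\max_bM_b\le N\le BL^3\qquad\text{on }\cE .
\end{equation}
By Lemma~\ref{lem:norm}, $r(\tilde h)\le2S(L)/L\le2BL$, which gives the upper bound.
If $M_b\le B$, then $M_b\le N$. Otherwise $B<M_b\le BL^2$, so
$\psi_L(M_b)\le L+32(1+2\log L)\le2L$ and $M_b\le2L\tilde h_b\le N$. In particular,
on $\cE$ we have $N_a=N$ and $M_b\le N_b\le3N$.

\begin{lemma}\label{lem:dev}
Let $\kappa$ be any penalty.
\begin{enumerate}[label=(\alph*),nosep]
\item If $(z_k)_{k\in\mathbb Z}$ is a positive geometric progression of ratio $e^s$
with $0<s\le1$, then $\sum_ke^{-\kappa(z_k)}\le6/s$. In particular
$\kappa(z)\to\infty$ as $z\to0$.
\item If $W$ is a standard Brownian motion and
$Y=\sup_{m>0}(W(m)^2/m-4\kappa(m))_+$, then $\P(Y>y)\le Ce^{-y/4}$ for $y\ge0$.
\end{enumerate}
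\end{lemma}

\begin{proof}
For (a), sum the inequalities
$e^{-\kappa(z_k)}\le\frac es\int_{z_k}^{z_{k+1}}e^{-\kappa(z)}dz/z$. For (b), if
$Y>y$, then for some $k\in\mathbb Z$,
\[
\sup_{m\le2^{k+1}}W(m)^2>2^k\bigl(y+4\kappa(2^k)-4\log2\bigr).
\]
This has probability at most $4e^{-y/4-\kappa(2^k)}$ by the Gaussian maximal
inequality. Conclude by (a).
\end{proof}

\subsection*{Proof outline}
Step~1 shows that rejections in the pilot are cheap, and Step~2 that $N$ is
concentrated. Step~3 deduces (i) by a change of measure. Step~4 deduces (ii) and (iii)
from \eqref{eq:wald}.

For the needs of Step~3, \textbf{Steps 1 and 2 allow any $\mu\in\R^K$}, and there we
set $\Delta_b=\mu_a-\mu_b$. We call the guess \emph{right} if all $\Delta_b$, $b\ne a$,
are positive, and \emph{wrong} otherwise. When it is right, $h_b$, $H$ and $V$ are
defined as before.

\subsection*{Step 1: controlling the pilot}

Let $Y_b$ be the variable of Lemma~\ref{lem:dev}(b) for $(W_a-W_b)/\sqrt2$. Then
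$m(\hat\Delta_b(m)-\Delta_b)^2\le2Y_b+8\kappa(m)$ for all $m>0$. Since $\kappa$ tends
to infinity at $0$, the time $M=M_b(\ell)$ is almost surely positive. It is finite if
$\Delta_b>0$. Whenever it is finite, equality holds in its definition, so
\begin{equation}\label{eq:star}
\bigl|\sqrt{\psi_\ell(M)}-\Delta_b\sqrt M\bigr|\le\sqrt{2Y_b+8\kappa(M)} .
\end{equation}

Assume $\Delta_b>0$. Then \eqref{eq:star} gives $M/h_b\le2\ell+4Y_b+80\kappa(M)$. As
$\kappa(M)\le\kappa(h_b)+|\log(M/h_b)|$ and $\ell\ge4$, we obtain
\begin{equation}\label{eq:Mup}
M\le Ch_b\bigl(\ell+\kappa(h_b)+Y_b\bigr),\qquad M/\psi_\ell(M)\le h_b(3+Y_b).
\end{equation}
If moreover $Y_b\le\ell/8$, the right side of \eqref{eq:star} is at most
$\frac12\sqrt{\psi_\ell(M)}$. Then $M/h_b\ge\psi_\ell(M)/4\ge1$, and so
$\kappa(M)\ge\kappa(h_b)-M/h_b$. Therefore, on $\{Y_b\le\ell/8\}$,
\begin{equation}\label{eq:Mlow}
\frac{\hat\Delta_b(M)}{\Delta_b}\in\Bigl[\frac23,2\Bigr],\qquad
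M\ge\frac{\ell h_b}4,\qquad M\ge\frac{h_b(\ell+\kappa(h_b))}{36}.
\end{equation}

\begin{lemma}\label{lem:pilot}
One always has $\E[\sigma\ind_{\cE^c}]\le CB$. If the guess is wrong, then
$\P(\cE)\le Ce^{-cL}$. If it is right, then
$\P(\cE)\le C\exp(-c\min(L,\sqrt{V/B}))$, and $\P(\cE)\ge3/4$ provided $B\ge C_1V$,
for a large absolute constant $C_1$.
\end{lemma}

\begin{proof}
A rejection at level $\ell$ costs at most $2B\ell^2$. For the first claim, it is
enough to show that it has probability at most $Ce^{-c\ell}$.

If some $\Delta_b\le0$, then by \eqref{eq:star} passing level $\ell$ forces
$Y_b\ge\ell/2$. This proves both claims for a wrong guess.

Let the guess be right, and put $U_\ell=\sum_bh_b(\ell+\kappa(h_b))$. Then
$\max(\ell H,V)\le U_\ell\le\ell V$, and $U_\ell/\ell$ is nonincreasing. By
\eqref{eq:Mup}, $S(\ell)\le C(U_\ell+H\bar Y)$ with $\bar Y=\sum_bh_bY_b/H$. By
convexity $\E[e^{\bar Y/8}]\le C$. Hence there is an absolute $C_3\ge1$ such that
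\begin{equation}\label{eq:Sup}
\P(S(\ell)>s)\le Ce^{-cs/H}\qquad\text{for }s\ge C_3U_\ell .
\end{equation}
If $S(\ell)\le U_\ell/72$, then by \eqref{eq:Mlow} the arms with $Y_b>\ell/8$ account
for at least half of $U_\ell$. Markov's inequality gives
\begin{equation}\label{eq:Slow}
\P(S(\ell)\le U_\ell/72)\le Ce^{-\ell/32}.
\end{equation}

If $B\ell^2\ge C_3U_\ell$, then \eqref{eq:Sup} bounds the probability of rejecting at
level $\ell$ by $Ce^{-c\ell}$. Otherwise let $\ell'=\lfloor\ell/(72C_3)\rfloor$. We
may assume $\ell'\ge4$, since bounded values of $\ell$ are absorbed in the constant.
Then
\[
B\ell'^2\le C_3(\ell'/\ell)^2U_\ell\le C_3(\ell'/\ell)U_{\ell'}\le U_{\ell'}/72 .
\]
Reaching level $\ell$ requires passing level $\ell'$, which has probability at most
$Ce^{-c\ell}$ by \eqref{eq:Slow}. This proves the first claim.

The upper bound on $\P(\cE)$ is \eqref{eq:Slow} at
$\ell=\min(L,\lfloor\sqrt{V/(72B)}\rfloor)$, and is trivial if this level is below
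$4$. Finally, if $B\ge C_1V$ with $C_1\ge C_3$, then \eqref{eq:Sup} gives
$\P(\cE^c)\le C\sum_{\ell\ge4}e^{-cC_1\ell^2}$. This is at most $1/4$ for $C_1$ large.
\end{proof}

\subsection*{Step 2: concentration of $N$}

Let $n_0=n_0(\mu)=B+2L/\rho(\mu)$. Thus $n_0=B+2Lr$ with $r=r(h)$ if the guess is
right, and $n_0=\infty$ if it is wrong. For a right guess, $\tilde h$ and $N$ are
defined from the full paths, even outside $\cE$. We write $\|\cdot\|_p$ for the norm
of $L^p(\P)$.

\begin{lemma}\label{lem:N}
If the guess is right, then $\|N/n_0-1\|_8\le C/\sqrt L$. For every $\mu\in\R^K$ and
$n\in\mathbb G$,
\begin{equation}\label{eq:cheb}
\P_\mu(\cE,\,N=n)\le\frac C{L\,(1-n/n_0(\mu))^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let the guess be right, so that $\tilde h_b=\hat\Delta_b(M_b)^{-2}$. On
$\{Y_b\le L/8\}$, \eqref{eq:Mlow} gives
\[
|\tilde h_b/h_b-1|\le C\sqrt{h_b}\sup_{m\ge Lh_b/4}\frac{|W_a(m)-W_b(m)|}m .
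\]
By time inversion, $\sup_{m\ge m_0}|W(m)|/m$ has the law of
$m_0^{-1/2}\sup_{[0,1]}|W|$. The right side therefore has $L^8$ norm at most
$C/\sqrt L$. On $\{Y_b>L/8\}$, \eqref{eq:Mup} gives $|\tilde h_b/h_b-1|\le2+Y_b$,
which contributes at most $Ce^{-cL}$. Hence $\|\tilde h_b-h_b\|_8\le Ch_b/\sqrt L$.

By Lemma~\ref{lem:norm} and Minkowski's inequality,
\[
\|r(\tilde h)-r\|_8\le2\Bigl(\sum_b\|\tilde h_b-h_b\|_8^2\Bigr)^{1/2}
\le\frac{C|h|_2}{\sqrt L}\le\frac{Cr}{\sqrt L}.
\]
Rounding to $\mathbb G$ adds a relative error of at most $2/\sqrt L$. This proves the
first claim, and \eqref{eq:cheb} follows by Chebyshev's inequality. For a wrong guess,
\eqref{eq:cheb} follows from $\P(\cE)\le Ce^{-cL}$.
\end{proof}

\subsection*{Step 3: bounding the probability of error}

Let $\mu\in\cG^*$ have best arm $b\ne a$. For $k\in\mathbb Z$, set
\[
t_k=e^{k/\sqrt L},\qquad\kappa_k=\kappa(t_k/L),\qquad\theta_k=\sqrt{2g(t_k)/t_k}.
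\]
For $v\ge0$, let $\nu^{k,v}\in\R^K$ agree with $\mu$ except that
\[
\nu^{k,v}_a=\mu_a+\theta_kt_kv,\qquad\nu^{k,v}_b=\mu_b-\theta_k+\theta_kt_kv .
\]

\paragraph*{Acceptance makes one likelihood ratio large.}
Suppose the procedure accepts with $N=n$ and $N_b=m\le3n$. Let $t=nm/(n+m)$ and
$\vartheta=\sqrt{2g(t)/t}$. For any $k$, put $\xi=(t_k-t)/n$, so that $t_k/n=t/n+\xi$
and $1-t_k/n=t/m-\xi$. The log-likelihood ratio of $\nu^{k,1/n}$ against $\mu$ is then
\[
\mathcal L_{k,n}=\theta_kt\Bigl(\frac{W_a(n)}n-\frac{W_b(m)}m\Bigr)
+\theta_k\xi\bigl(W_a(n)+W_b(m)\bigr)
-\frac{\theta_k^2}2\bigl(t+(n+m)\xi^2\bigr).
\]
Since $\mu_a\le\mu_b$, the test \eqref{eq:test} shows that the first bracket is at
least $\vartheta$. Of the two consecutive points $t_k$ that enclose $t$, choose one for
which the second term is nonnegative. For this $k$,
\[
|t_k/t-1|\le\frac2{\sqrt L},\qquad|g(t_k)-g(t)|\le\frac2{\sqrt L},\qquad
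|\theta_k/\vartheta-1|\le\frac C{\sqrt L},\qquad(n+m)\xi^2\le\frac{16t}L .
\]
Therefore
\[
\mathcal L_{k,n}\ge\frac{t\vartheta^2}2-\frac{t(\theta_k-\vartheta)^2}2
-\frac{8t\theta_k^2}L
\ge g(t)\Bigl(1-\frac CL\Bigr)\ge\beta+\frac32\kappa_k-C .
\]
Let $\mathbb G'=\mathbb G\cap[B,BL^3]$, which has at most $L$ points. By
\eqref{eq:range}, a union bound over $(k,n)$ and a change of measure in each term,
\begin{equation}\label{eq:union}
\P_\mu(\mathrm{accept})\le Ce^{-\beta}\sum_ke^{-3\kappa_k/2}\,\Sigma_k,\qquad
\Sigma_k=\sum_{n\in\mathbb G'}\P_{\nu^{k,1/n}}(\cE,\,N=n).
\end{equation}

\paragraph*{Few values of $n$ contribute.}
We show that $\Sigma_k\le Ce^{\kappa_k/2}$. If $\kappa_k\ge2\log L$, this follows from
$\Sigma_k\le L$. Otherwise $g(t_k)\le1.05L$. Since
$\nu_a^{k,v}-\nu_b^{k,v}\le\theta_k$, Lemma~\ref{lem:contraction} shows that
$v\mapsto\rho(\nu^{k,v})/(2L)$ is Lipschitz with constant
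\[
\frac56\cdot\frac{\theta_k^2t_k}{2L}=\frac56\cdot\frac{g(t_k)}L\le\frac78 .
\]
Composing with the $1$-Lipschitz map $z\mapsto z/(1+Bz)$, we see that
$f(v)=1/n_0(\nu^{k,v})$ is a $\frac78$-contraction of $[0,\infty)$. Let $v_*$ be its
fixed point. Then $|v-f(v)|\ge|v-v_*|/8$. Applying this at $v=1/n$ in \eqref{eq:cheb}
gives
\[
\Sigma_k\le\sum_{n\in\mathbb G'}\min\Bigl(1,\frac C{L(1-nv_*)^2}\Bigr).
\]
If $v_*=0$, this is at most $C|\mathbb G'|/L\le C$. Otherwise the numbers $\log(nv_*)$
form an arithmetic progression of step $1/\sqrt L$. As
$|1-e^y|\ge\frac12\min(1,|y|)$, the sum is at most
$C|\mathbb G'|/L+C\sum_{j\ge1}j^{-2}\le C$.

Now \eqref{eq:union} and Lemma~\ref{lem:dev}(a) give
$\P_\mu(\mathrm{accept})\le Ce^{-\beta}\sqrt L\le C_0e^{-L}$. This is (i).

\subsection*{Step 4: bounding the expected cost}

Let $\mu\in\cG^*$. The number of draws is at most $\sigma+K\le\sigma+2H$, so it
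suffices to bound $\E[\sigma]$. If the guess is wrong or $V>BL^3$,
Lemma~\ref{lem:pilot} gives $\E[\sigma]\le CB+CBL^5e^{-cL}\le CB$. \textbf{We now
assume that the guess is right and $V\le BL^3$}, which includes the setting of (iii).

The variable
\[
J_b=\sup_{s\ge0}\bigl(\alpha_bW_a(s)-\tfrac12\alpha_b^2s\bigr)
+\sup_{s\ge0}\bigl(-\alpha'_bW_b(s)-\tfrac12\alpha_b'^2s\bigr)
\]
is a sum of two standard exponential variables. In every outcome,
\begin{equation}\label{eq:crude}
\Lambda_b\le\alpha_b^2N_a+\alpha_b'^2N_b+J_b,\qquad\text{hence}\qquad
T\sum_bq_b\Lambda_b\le2\sigma+T\sum_bq_bJ_b .
\end{equation}
Let $Y'_b$ be the sum of the variables of Lemma~\ref{lem:dev}(b) for $W_a$ and for
$W_b$, both taken with the penalty $x\mapsto|\log(x/(Lh_b))|$. We collect the
fluctuations relevant to arm $b$ in
\[
R_b=1+\kappa(h_b)+Y_b+Y'_b+J_b+\sup_{s\le4n_0}\frac{W_a(s)^2+W_b(s)^2}{n_0},
\qquad\|R_b\|_4\le C(1+\kappa(h_b)).
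\]

\paragraph*{A rough bound on $\cE$.}
Fix $b$, and write
\[
m=N_b,\qquad t=\frac{Nm}{N+m}\in[m/4,m],\qquad z=\frac t{Lh_b},\qquad
\zeta=\sqrt t\Bigl(\frac{W_a(N)}N-\frac{W_b(m)}m\Bigr).
\]
The test \eqref{eq:test} reads $\sqrt{Lz}+\zeta\ge\sqrt{2g(t)}$. For $s\ge t$ we have
$\frac ts|\log(s/(Lh_b))|\le|\log z|+1$. Using this with $s=N$ and $s=m$ gives
$\zeta^2\le2Y'_b+16(|\log z|+1)$. Thus
\begin{equation}\label{eq:zeta}
\zeta^2\le16(R_b+|\log z|),\qquad L\le g(t)\le\beta+2(R_b+|\log z|).
\end{equation}
If $m>M_b$, the test fails just before $m$, so $\sqrt{Lz}+\zeta\le\sqrt{2g(t)}$. Then
$Lz\le8L+40(R_b+|\log z|)$, which forces $Lz\le C(L+R_b)$. If $m=M_b$, we use
\eqref{eq:Mup}. In both cases
\begin{equation}\label{eq:rough}
N_b\le Ch_b(L+R_b).
\end{equation}
Hence $\sigma\le\bar\sigma:=N+C\sum_bh_b(L+R_b)$ on $\cE$. Since $r\le2H\le2V$, we
have $\|\bar\sigma\|_4\le CL(B+V)\le CBL^4$.

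\paragraph*{An event that implies acceptance.}
Let $\cF$ be the event that
\[
|N/n_0-1|\le0.01,\qquad\bar\sigma<BL^5,\qquad
\sup_{s\ge n_0/2}\frac{|W_a(s)|+|W_b(s)|}s\le\frac{\Delta_b}{20}\quad
\text{for all }b\ne a .
\]
The first two conditions fail with probability at most $CL^{-4}$, by
Lemma~\ref{lem:N} and Markov's inequality. The third fails with probability at most
$C\sum_be^{-cL/u_b}\le CL^{-4}\sum_bu_b^4$. Hence $\P(\cF^c)\le CL^{-4}$.

On $\cE\cap\cF$ we have $N\ge0.99\cdot2Lr\ge3.96Lh_b$. Consider the test
\eqref{eq:test} at time $3N$. Its left side is at least $0.9\Delta_b$. By
\eqref{eq:range} and $\kappa(B)\le1$, we have $g(3N/4)\le\beta+2+4\log L\le1.1L$. Its
right side is thus at most $\Delta_b\sqrt{2.2/2.97}<0.9\Delta_b$. So every test is
passed by time $3N$, and the cap $BL^5$ is not reached. The procedure therefore
accepts on $\cE\cap\cF$. Together with Lemma~\ref{lem:pilot}, this proves (iii).

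\paragraph*{The likelihood ratios on $\cE\cap\cF$.}
We claim that, on this event,
\begin{equation}\label{eq:key}
h_b(\Lambda_b-\beta)\le Ch_bR_b+Cu_b^2\Bigl(B+\frac{(N-n_0)^2}{n_0}\Bigr).
\end{equation}
Let $\varepsilon\le1/8$ be a small absolute constant.

Suppose first that $R_b>\varepsilon L$. By \eqref{eq:crude},
$h_b\Lambda_b\le u_b^2N+N_b+h_bJ_b$. Also $u_b^2N\le2u_b^2B+2Lh_b$, because
$u_b^2r\le h_b/2$. Now \eqref{eq:rough} gives \eqref{eq:key}.

Suppose next that $R_b\le\varepsilon L$. The constants in this case do not depend on
$\varepsilon$. By \eqref{eq:Mlow} and \eqref{eq:rough},
$Lh_b/4\le M_b\le m\le CLh_b$. So $|\log z|\le C$, and
\[
\zeta^2\le CR_b,\qquad g(t)\le\beta+CR_b,\qquad\kappa(M_b)\le R_b+\log(CL).
\]
For $\varepsilon$ small and $L_0$ large, \eqref{eq:star} then gives $M_b<1.5Lh_b$,
while $\sqrt{Lz}\ge\sqrt{2L}-|\zeta|$ gives $t>1.5Lh_b$. Hence $m>M_b$, and the test
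holds with equality: $\sqrt{Lz}+\zeta=\sqrt{2g(t)}$. Since $1\le R_b\le L$, it follows
that $|\sqrt{Lz}-\sqrt{2L}|\le C\sqrt{R_b}$. With $N\ge Lh_b$, this yields
\begin{equation}\label{eq:tclose}
(t-2Lh_b)^2/N\le Ch_bR_b .
\end{equation}
Let $\hat\mu_a=X_a(N)/N$ and $\hat\mu_b=X_b(m)/m$. Bounding the likelihood of $\mu$ by
the maximal likelihood,
\begin{align*}
\Lambda_b&\le\frac N2(\hat\mu_a-x_b)^2+\frac m2(\hat\mu_b-x_b)^2\\
&=\frac t2(\hat\mu_a-\hat\mu_b)^2
+\frac{\bigl((N+m)\Delta_b(u_b-t/N)+W_a(N)+W_b(m)\bigr)^2}{2(N+m)}\\
&\le g(t)+\frac{4(u_bN-t)^2}{h_bN}+CR_b ,
\end{align*}
where we used $m\le3N\le4n_0$ and $N\ge0.99n_0$. Finally
$u_bN-t=u_b(N-n_0+B)-(t-2Lh_b)$ and $N\ge B$. So \eqref{eq:tclose} gives
\eqref{eq:key}.

\paragraph*{Conclusion.}
Multiply \eqref{eq:key} by $Tq_b/h_b\le8$ and sum over $b$. As $\sum_bu_b^2\le1$, we
get on $\cE\cap\cF$
\[
T\sum_bq_b\Lambda_b\le T\beta+\mathcal R,\qquad
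\mathcal R=C\Bigl(\sum_bh_bR_b+B+\frac{(N-n_0)^2}{n_0}\Bigr).
\]
By Lemma~\ref{lem:N}, $\|\mathcal R\|_2\le C(V+B+n_0/L)\le C(B+V)$. Outside
$\cE\cap\cF$ we use \eqref{eq:crude}. Then \eqref{eq:wald} and H\"older's inequality
give
\begin{align*}
\E[\sigma]&\le T\beta\,\P(\cE\cap\cF)+\|\mathcal R\|_2\,\P(\cE)^{1/2}
+2\|\bar\sigma\|_4\,\P(\cF^c)^{1/4}\,\P(\cE)^{1/2}
+2\,\E[\sigma\ind_{\cE^c}]+2T\\
&\le T\beta\,\P(\mathrm{accept})+C(B+V)\,\P(\cE)^{1/2}+C(B+H).
\end{align*}
Since $V\le BL^3$, Lemma~\ref{lem:pilot} gives $\P(\cE)\le C\exp(-c(V/B)^{1/3})$.
Hence $(B+V)\P(\cE)^{1/2}\le CB$, which proves (ii). \qed

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_0,C_1,L_0$ from Proposition~\ref{prop:certify}, and then $C_2$ from
Proposition~\ref{prop:guess}. We apply Proposition~\ref{prop:certify} conditionally on
each guess. By (i), the probability of error is at most
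$\sum_{i\ge1}C_0e^{-L_i}\le\delta$.

Let $i^*$ be the index of the first acceptance. By Proposition~\ref{prop:guess} and
(iii), each attempt accepts with probability at least $1/10$, so $\E[i^*]\le10$. By
Proposition~\ref{prop:guess} and (ii),
\[
\E_\mu[\tau]\le\sum_{i\ge1}\Bigl(T\beta(L_i)\,\P(i^*=i)+CD(\mu)\,\P(i^*\ge i)\Bigr).
\]
The function $\beta$ is $\frac32$-Lipschitz, so $\beta(L_i)\le\beta(L_\delta)+C+2i$.
Since $T\le8H\le8D(\mu)$, the theorem follows.
\end{proof}

Below we use that every $\delta$-correct strategy satisfies
\begin{equation}\label{eq:tie}
\P_\lambda(\tau<\infty,\ \hat a=a)\le\delta\qquad
\text{if }\lambda\in[0,1]^K\text{ and }\lambda_a=\lambda_b\text{ for some }b\ne a .
\end{equation}
Indeed, $\lambda$ is a limit of bandits of $\cG^*$ whose best arm is not $a$, and for
each $n$ the probability of $\{\tau\le n,\hat a=a\}$ is continuous in the means.

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
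Write $L=L_\delta$ and $a=a^*$, and apply \eqref{eq:identity} to the whole run. By
\eqref{eq:tie},
\[
\E_\mu[(L-\Lambda_b)_+\ind_{\hat a=a}]\le\E_\mu[e^{L-\Lambda_b}\ind_{\hat a=a}]\le1 .
\]
The term $\cM$ is the value at $\tau$ of a martingale $(\cM_n)$. A draw of $b\ne a$
gives it an increment of variance $(Tq_b\alpha'_b)^2=2Tq_b\le2T$. For a draw of $a$,
the variance is $(T\sum_bq_b\alpha_b)^2\le T^2\sum_bq_b\alpha_b^2=2T$. As
$TL-\tau=T\sum_bq_b(L-\Lambda_b)+\cM_\tau$, we get
\[
\E_\mu(TL-\tau)_+\le\delta TL+T+\E_\mu|\cM_{\tau\wedge\lfloor TL\rfloor}|
\le2T+T\sqrt{2L}.
\]
Conclude with $|\tau-TL|=(\tau-TL)+2(TL-\tau)_+$, Theorem~\ref{thm:main} and
$\frac12\log(1+L)\le\sqrt L$.
\end{proof}

\section{Proofs of the lower bounds}

Fix a $\delta$-correct strategy, and write $L=L_\delta$ and $\beta=\beta(L)$. We may
assume $L\ge1$, since otherwise $\beta\le2$ and the inequality of
Theorem~\ref{thm:lower} is trivial. Under $\P_\nu$, the quantities of
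Section~\ref{sec:opt} are those of $\nu$.

\begin{lemma}\label{lem:prior}
Let $b\ne a$, and let $\pi$ be a probability on the bandits $\nu\in\cG^*$ with best arm
$a$ and $\E_\nu[\tau]<\infty$. Assume that $\pi$-almost surely $x_b(\nu)$ lies in an
interval $I\subset[0,1]$, and that
\[
\pi(d\nu)\le\Gamma\,\omega(\nu)\,\frac{d\nu_a\,d\nu_b}{|I|\,\Delta_b(\nu)}\,
\pi_0(d\nu_{\mathrm{rest}}).
\]
Here $\Gamma\ge1$, $0<\omega\le1$, and $\pi_0$ is a probability on $[0,1]^{K-2}$ for
the other coordinates. Then
\[
\int\E_\nu[\Lambda_b]\,d\pi\ \ge\
\beta-\log\Gamma-C+(1-Ce^{-cL})\int\log\frac1\omega\,d\pi .
\]
\end{lemma}

\begin{proof}
Let $\hat\Delta$ be the difference between the empirical means of $a$ and $b$ at time
$\tau$, or $0$ if one of them was never drawn. Define
\[
\chi(z)=\sqrt{1+L}\;e^{-(1+L)(z-1)^2}\,\ind_{|z-1|\le1/2},\qquad
F_\nu=1+\frac{e^L\,\ind_{\hat a=a}\,\chi(\hat\Delta/\Delta_b(\nu))}
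{\Gamma\,\omega(\nu)} .
\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int\E_\nu[\Lambda_b]\,d\pi\ge\int\E_\nu[\log F_\nu]\,d\pi
-\log\int\E_\nu[e^{-\Lambda_b}F_\nu]\,d\pi .
\end{equation}

\emph{The last integral is bounded.} We have
$\E_\nu[e^{-\Lambda_b}F_\nu]=\E_{\lambda^b(\nu)}[F_\nu\ind_{\tau<\infty}]$. Change
variables from $(\nu_a,\nu_b)$ to $(x,\theta)=(x_b(\nu),\Delta_b(\nu))$. By
Lemma~\ref{lem:contraction}, this map is injective with Jacobian at least $1/6$ in
absolute value. The bandit $\lambda=\lambda^b(\nu)$ depends only on $x$ and
$\nu_{\mathrm{rest}}$. The integral is thus at most
\[
1+6\int\pi_0(d\nu_{\mathrm{rest}})\int_I\frac{dx}{|I|}\;e^L\,
\E_\lambda\Bigl[\ind_{\tau<\infty,\,\hat a=a}
\int_0^\infty\chi(\hat\Delta/\theta)\frac{d\theta}\theta\Bigr].
\]
The innermost integral is at most $\int\chi(z)\,dz/z\le4$. By \eqref{eq:tie}, the whole
expression is at most $25$.

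\emph{Both arms are drawn often.} Let $d\in\{a,b\}$ and
$O=\{\tau<\infty,\ \hat a=a,\ N_d<Lh_b/2\}$. Let $\nu'$ be obtained from $\nu$ by
moving arm $d$ to the mean of the other arm of the pair, and let $\Lambda$ be the
log-likelihood ratio of $\nu$ against $\nu'$. Then $e^{2\Lambda-\Delta_b^2N_d}$ is
itself a likelihood ratio against $\nu'$, so
$\E_{\nu'}[e^{2\Lambda}\ind_O]\le e^{L/2}$. By the Cauchy--Schwarz inequality and
\eqref{eq:tie},
\[
\P_\nu(O)=\E_{\nu'}[e^\Lambda\ind_O]\le(\delta e^{L/2})^{1/2}=e^{-L/4}.
\]

\emph{The first integral on the right of \eqref{eq:jensen} is large.} On
$\{\min(N_a,N_b)\ge Lh_b/2\}$,
\[
\sqrt L\,\bigl|\hat\Delta/\Delta_b-1\bigr|\le
Z:=\sqrt{Lh_b}\sum_{d\in\{a,b\}}\ \sup_{n\ge Lh_b/2}\frac{|W_d(n)|}n ,
\]
and $\P_\nu(Z>y)\le Ce^{-cy^2}$ by time inversion. Hence the event
\[
O'=\{\hat a=a,\ \min(N_a,N_b)\ge Lh_b/2,\ Z\le\sqrt L/2\}
\]
has probability at least $1-Ce^{-cL}$. On $O'$ we have
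$\log F_\nu\ge\beta+\log(1/\omega)-\log\Gamma-2Z^2$, and $\log F_\nu\ge0$ everywhere.
Since $\beta e^{-cL}\le C$ and $\E[Z^2]\le C$, the lemma follows from
\eqref{eq:jensen}.
\end{proof}

Let $\Pi$ be a probability on bandits with best arm $a$ and finite $\E_\nu[\tau]$. Set
$\bar q_b=\int q_b(\nu)\,d\Pi$ and $\pi_b(d\nu)=q_b(\nu)\Pi(d\nu)/\bar q_b$. Then
$\sum_b\bar q_b=1$, and \eqref{eq:wald} gives
\begin{equation}\label{eq:average}
\int\frac{\E_\nu[\tau]}{T(\nu)}\,d\Pi=\sum_b\bar q_b\int\E_\nu[\Lambda_b]\,d\pi_b .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the set in the statement has relative volume $p>0$ in $\cQ(\mu)$, and let
$\Pi$ be uniform on it. By Lemma~\ref{lem:dual}, each $q_b$ varies on $\cQ(\mu)$ by at
most an absolute factor, and $x_b(\nu)\in I=[\mu_a-\Dm,\mu_a]$. So
Lemma~\ref{lem:prior} applies to $\pi_b$ with $\Gamma=C/p$, $\omega=1$ and $\pi_0$
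uniform on the other sides of the box. Then \eqref{eq:average} gives
$\beta-x\ge\beta-\log(1/p)-C$, that is $p\le Ce^{-x}$.

If $\E_\nu[\tau_\delta]-T(\nu)\beta(L_\delta)\to-\infty$ for some $\nu\in\cQ(\mu)$,
then for each $x$, $\nu$ belongs to the set in the statement for $\delta=1/n$ and all
large $n$. By Fatou's lemma, such points have relative volume at most $Ce^{-x}$ for
every $x$, hence zero. Countably many boxes cover $\cG^*\cap(0,1)^K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
Choose $\delta_0$ so that the factor $1-Ce^{-cL}$ in Lemma~\ref{lem:prior} is at least
$1/2$. We may assume $\E_\nu[\tau]<\infty$ for all the bandits produced below, since
otherwise there is nothing to prove.

(b) Let $\nu=(x+\theta/2,\,x-\theta/2)$, where $x$ is uniform on $I=[1/4,3/4]$ and,
independently, $\log\theta$ is uniform on $[2\log\varepsilon,\log\varepsilon]$. Here
$x_2(\nu)=x$ and $q_2=1$. Apply Lemma~\ref{lem:prior} with $\Gamma=1$ and
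$\omega=1/\log(1/\varepsilon)$, and then \eqref{eq:average}.

(a) In this part, $a$, $G_j$, $H_j$ and $H$ refer to $\mu$, and $j^*$ is the largest
index of a nonempty group. Independently for each $b\ne a$, draw $j_b=j$ with
probability $|G_j|/(K-1)$, and then $\nu_b$ uniformly in
$[\mu_a-2^{-j_b-1},\,\mu_a-2^{-j_b-2})$. Draw $\nu_a$ independently and uniformly in
$[\mu_a-2^{-j^*-3},\mu_a]$. Then $\nu\in\cG^*$ and
$\Delta_b(\nu)\in(2^{-j_b-3},2^{-j_b-1}]$.

Consider
\[
Z_1=\sum_b4^{j_b},\qquad Z_2=\sum_b4^{j_b}\log(H/H_{j_b}).
\]
Their means lie in $[H/4,H]$ and $[H\Ent(\mu)/4,\,H\Ent(\mu)]$. Their terms are
independent, nonnegative, and bounded by $m_1=4^{j^*}$ and $m_2=H$ respectively. So
$\operatorname{Var}Z_i\le m_i\E[Z_i]$, and by Chebyshev's inequality each of the bounds
\[
|Z_i-\E[Z_i]|\le\tfrac12\E[Z_i]+50m_i\qquad(i=1,2)
\]
holds with probability at least $0.99$. Also, some $j_b$ equals $j^*$ with probability
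at least $1-1/e$. Let $\Pi$ be the law of $\nu$ given these three events, whose
intersection has probability at least $1/2$.

Under $\Pi$ we have $Z_1\ge m_1$, so $cH\le Z_1\le CH$. Hence $T(\nu)$ is within
constant factors of $T(\mu)$. Each value of $j_b$ contributes to at most two dyadic
groups of $\nu$. Gibbs' inequality therefore gives
\[
\Ent(\nu)\le\log2+CZ_2/H\le C(1+\Ent(\mu)).
\]
As $\Dm(\nu)\ge\Dm(\mu)/8$, we get $D(\nu)\le CD(\mu)$.

By symmetry $\bar q_b=1/(K-1)$. Moreover $q_b(\nu)$ is within constant factors of
$4^{j_b}/H$, and $x_b(\nu)\in I=[\mu_a-2^{-j^*-1},\mu_a]$. Since $|G_j|4^j\le H_j$,
Lemma~\ref{lem:prior} applies to $\pi_b$ with $\Gamma=C$, $\omega=H_{j_b}/H$ and
$\pi_0$ the unconditioned law of the other coordinates. By \eqref{eq:average},
\[
\int\frac{\E_\nu[\tau]}{T(\nu)}\,d\Pi
\ge\beta-C+\frac12\int\sum_bq_b(\nu)\log\frac H{H_{j_b}}\,d\Pi
\ge\beta-C+\frac cH\int Z_2\,d\Pi
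\ge\beta+c\Ent(\mu)-C .
\]
Some $\nu$ satisfying the three events attains at least this average.
\end{proof}

\end{document}
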